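\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathsf{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\termI}{\mathrm{(I)}}
\newcommand{\termII}{\mathrm{(II)}}

\title{An exact uniformity principle for spatial matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A platform divides a budget of service range among $n$ supply nodes, and then matches them to $m=\xi n$ demand nodes. All nodes are located at random in $[0,1]^k$. Ameen, Sentenac and Yu proved that, for uniform locations, the more even of two allocations has the larger expected maximum matching, provided that both are bounded and that they are far apart. We remove the separation requirement. In every dimension and for all large $n$, the expected matching size is strictly Schur-concave on bounded allocations, and we determine the gain up to constant factors. Only the more even allocation needs to be bounded, so the uniform allocation is the unique optimum among all allocations with its budget. These results hold for all positive Lipschitz densities, which proves a conjecture of the same authors. For arbitrary densities, we show that evening out gives a gain of order $n$ if and only if the two densities overlap. Counterexamples show that the exact principle fails if its boundedness or its regularity hypothesis is dropped.
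\end{abstract}

\tableofcontents

\section{Introduction}

In ride-hailing, drone delivery and online labor markets, a unit of supply can serve only nearby demand. Extending its reach is costly, and the platform must often decide whose reach to extend before it knows where anyone will be. Ameen, Sentenac and Yu~\cite{ASY} modeled this decision with a bipartite random geometric graph in which each supply node is given a \emph{service range}, proportional to the volume that it covers. Their \emph{uniformity principle} says that evening out the ranges increases the expected size of a maximum matching.

Their theorem compares two bounded allocations whose sorted versions differ by more than $\theta n$ in $\ell^1$. It requires $\theta\gtrsim(\log n/n)^{1/3}$ in dimension $k=1$, and $\theta\gtrsim n^{-1/(4k+4)}$ in dimension $k\ge2$. It therefore does not apply to a transfer of range between two nodes, and it does not identify the optimal allocation. This leaves a natural question: \emph{in a large market, does every equalizing transfer help, however small it is?}

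We show that it does. The loss in~\cite{ASY} comes from bounding the interference between two supply nodes by the probability that they share a connected component. That bound does not shrink with the size of the transfer, and for $k\ge2$ it requires cutting the graph into cells. We replace components by the parallel classes of a matroid, which describe the interference exactly. These classes are small even when the graph has a giant component. The interference is then a vanishing \emph{fraction} of the gain from each transfer, and no additive error accumulates.

\subsection{Related literature}

\paragraph{Uniformity in spatial matching.}
The closest work is~\cite{ASY}. Its lower bounds on the gain have order $\theta^3n$ for $k=1$ and $\theta^4n$ for $k\ge2$, up to additive errors. For $k=1$ it allows positive Lipschitz densities. Remark~2 there conjectures this extension for $k\ge2$, and asks for minimal conditions on the distributions. We take three ideas from that paper: the reduction to two-node transfers, the formula for the value of one node in terms of demand that can be left unmatched, and the use of two isolated demand nodes to obtain strict concavity. The underlying concavity of the volume of a union of equal balls, also used in~\cite{ASY}, goes back to Kneser; see~\cite{Stacho}. Ameen and Yu~\cite{AY} study a budget on radii in place of volumes, under which concentration can be preferable.

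\paragraph{Flexibility without geometry.}
The division of flexibility between the two sides of a non-spatial market is studied in~\cite{FMZ,ASY2}. Dietzfelbinger and Rink~\cite{DR} show that concentrated degrees maximize the probability of a left-perfect matching when neighbors are sampled independently. Their analysis of a two-node transfer uses the same equivalence classes as our Lemma~\ref{lem:classes}.

\paragraph{Pinning.}
We bound the class sizes by telescoping second differences over the number of demand nodes. This is in the spirit of the pinning argument for sparse random matrices~\cite{CEGHR}, which perturbs the model by a random number of constraints. We need no perturbation, because the number of non-isolated demand nodes is already random.

\subsection{Model}

Let $Q=[0,1]^k$, and fix the ratio $\xi=m/n>0$. The supply locations $s_1,\dots,s_n$ have law $\nu_1$, the demand locations $d_1,\dots,d_m$ have law $\nu_2$, and all are independent. The laws have densities $g_1,g_2$ on $Q$, which we extend by zero outside $Q$. Put
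\[
\rho_r\triangleq(r/n)^{1/k}.
\]
A ball of radius $\rho_r$ has volume $\kappa r/n$, where $\kappa$ is the volume of the unit ball. Given ranges $\R=(r_1,\dots,r_n)\in[0,\infty)^n$, join supply node $i$ to demand node $j$ when $\|s_i-d_j\|_2\le\rho_{r_i}$. Write $M(G)$ for the maximum matching size of a graph $G$, and $\mu(\R)$ for its expectation in this model.

\begin{definition}
A density is \emph{$\eta$-regular} if, on $Q$, it is $\eta$-Lipschitz and takes values in $[1/\eta,\eta]$. It is \emph{regular} if this holds for some $\eta\ge1$.
\end{definition}

This is the class considered in~\cite{ASY}. It contains the uniform density.

\subsection{Main results}

\subsubsection{Exact uniformity principle}

Let $\R^\downarrow$ be the nonincreasing rearrangement of $\R$. We write $\R\succeq\R'$ ($\R$ \emph{majorizes} $\R'$) if the two vectors have equal sums and each partial sum of $\R^\downarrow$ is at least the corresponding partial sum of $\R'^\downarrow$. For such a pair, the quantities
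\[
\Delta_2\triangleq\sum_i\big(r_i^2-r_i'^{\,2}\big),\qquad
\Delta_\partial\triangleq n^{-1/k}\sum_i\big(r_i^{1+1/k}-r_i'^{\,1+1/k}\big)
\]
are nonnegative by convexity. The second one accounts for the boundary of the cube.

\begin{theorem}[Exact uniformity principle]\label{thm:exact}
Fix $k\ge1$, $\xi,\gamma>0$ and $\eta\ge1$. There are $n_0,c,C>0$, depending only on these parameters, such that the following holds for all $n\ge n_0$ and all $\eta$-regular $g_1,g_2$. Let $\R'\in[0,\gamma]^n$ and $\R\in[0,\infty)^n$ satisfy $\R\succeq\R'$.
\begin{enumerate}[label=$\mathrm{(\roman*)}$]
\item Unless $\R$ is a permutation of $\R'$, we have $\mu(\R')>\mu(\R)$.
\item If also $\R\in[0,\gamma]^n$, then
\[
c\,(\Delta_2+\Delta_\partial)\ \le\ \mu(\R')-\mu(\R)\ \le\ C\,(\Delta_2+\Delta_\partial).
\]
\end{enumerate}
\end{theorem}

\begin{corollary}[Unique optimum]
For $n\ge n_0$ and $0<\bar r\le\gamma$, the vector $(\bar r,\dots,\bar r)$ is the unique maximizer of $\mu$ on $\{\R\in[0,\infty)^n:\|\R\|_1=\bar rn\}$.
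\end{corollary}

\begin{proof}
Every vector in this set majorizes $(\bar r,\dots,\bar r)$, so Theorem~\ref{thm:exact}(i) applies.
\end{proof}

\begin{remark}[The optimal exponent]
Summation by parts gives $\langle\R'^\downarrow,\R^\downarrow-\R'^\downarrow\rangle\ge0$. Hence
\begin{equation}\label{eq:theta}
\Delta_2\ \ge\ \|\R^\downarrow-\R'^\downarrow\|_2^2\ \ge\ \theta^2n
\qquad\text{whenever }\|\R^\downarrow-\R'^\downarrow\|_1\ge\theta n .
\end{equation}
So in part (ii) the gain is at least $c\theta^2n$, for every $\theta>0$ and in every dimension. The exponent $2$ is optimal. Indeed, take $\R'$ constant at $\gamma/2$, and let $\R$ have equally many entries $\gamma/2+\theta$ and $\gamma/2-\theta$, with $\theta\le\gamma/4$. Then $\Delta_2+\Delta_\partial=O(\theta^2n)$.
\end{remark}

\subsubsection{Arbitrary densities}

If an error $o(n)$ is allowed, we need neither regularity nor a bound on individual ranges. Given $\gamma>0$, define
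\begin{equation}\label{eq:psi}
\psi(r)\triangleq\int_Q g_1(x)\,e^{-2\kappa\gamma g_1(x)}\big(1-e^{-\xi\kappa r g_2(x)}\big)\dd x,
\qquad \Psi(\R)\triangleq\sum_i\psi(r_i).
\end{equation}
The function $\psi$ is continuous, nondecreasing and concave, with values in $[0,1]$. It is strictly concave exactly when $\int g_1g_2>0$.

\begin{theorem}[Arbitrary densities]\label{thm:general}
Fix $k\ge1$, $\xi,\gamma>0$ and any densities $g_1,g_2$ on $Q$. The following hold as $n\to\infty$, uniformly over $\R\succeq\R'$ in $[0,\infty)^n$ with $\|\R\|_1\le\gamma n$.
\begin{enumerate}[label=$\mathrm{(\roman*)}$]
\item $\mu(\R')-\mu(\R)\ge\Psi(\R')-\Psi(\R)-o(n)$.
\item If $\int g_1g_2=0$, then $\mu(\R)=o(n)$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Overlap is the minimal condition]
The condition $\int g_1g_2>0$ is necessary and sufficient for the existence of $\alpha>0$ with the following property. For each $\theta>0$ and all large $n$, every pair $\R\succeq\R'$ in $[0,\gamma]^n$ with $\|\R^\downarrow-\R'^\downarrow\|_1\ge\theta n$ satisfies $\mu(\R')-\mu(\R)\ge\alpha\theta^2n$.
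\end{corollary}

\begin{proof}
Necessity follows from Theorem~\ref{thm:general}(ii). If $\int g_1g_2>0$, then $-\psi''\ge-\psi''(\gamma)>0$ on $(0,\gamma]$, so $\Psi(\R')-\Psi(\R)\ge-\psi''(\gamma)\Delta_2/2$. By Theorem~\ref{thm:general}(i) and~\eqref{eq:theta}, we may take $\alpha=-\psi''(\gamma)/4$.
\end{proof}

This answers the question of~\cite{ASY} on minimal conditions, for laws with densities and gains of linear order.

\subsubsection{Limits of the principle}

One might hope for the exactness of Theorem~\ref{thm:exact} under the hypotheses of Theorem~\ref{thm:general}. This is false. The bound on $\R'$ cannot be replaced by a bound on the budget, and regularity cannot be replaced by upper and lower bounds on the densities.

\begin{theorem}[Counterexamples]\label{thm:limits}
In each of the following settings there are $\R\succeq\R'$ with $\mu(\R)>\mu(\R')$.
\begin{enumerate}[label=$\mathrm{(\roman*)}$]
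\item Any $k\ge1$, a pair of regular densities depending only on $k$, any $n=m\ge3$, and $\|\R\|_1\le(2k^{k/2}+1)n$.
\item $k=1$, uniform densities, any $n,m\ge3$, and $\|\R\|_1\le3n$.
\item Any $k\ge2$, a pair of positive two-valued densities depending only on $k$, any $n\ge2$, $m\ge1$ and $\gamma>0$, and $\R\in[0,\gamma]^n$.
\end{enumerate}
\end{theorem}

The case $n=m=3$ of (ii) also shows that Theorem~\ref{thm:exact} needs a lower bound on $n$.

\subsection{Notation and paper organization}

We write $\R\oplus r$ for $\R$ with the entry $r$ appended. The radii $\rho_r$ are always normalized by $n$, even when fewer supply nodes are present. We use $B(x,\rho)$ for the closed ball, and $\sigma$ for the uniform probability measure on the unit sphere, which is $\{-1,1\}$ when $k=1$. A point is \emph{uncovered} if it lies in none of the balls $B(s_i,\rho_{r_i})$. In geometric statements we identify demand nodes with their locations.

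Sections~\ref{sec:exact}, \ref{sec:general} and~\ref{sec:limits} prove Theorems~\ref{thm:exact}, \ref{thm:general} and~\ref{thm:limits} respectively. Section~\ref{sec:conclusion} lists what remains open. Two supporting lemmas are proved in Appendix~\ref{app}.

\section{Analysis for the exact uniformity principle}\label{sec:exact}

Throughout this section the densities are $\eta$-regular and $L\ge\gamma$ is fixed. A vector is \emph{admissible} if its entries lie in $[0,L]$ and sum to at most $\gamma n$. The positive constants $c,C$ may change from line to line. They depend only on $(k,\xi,\gamma,\eta,L)$, as do the rate of each $o(1)$ and the meaning of ``$n$ large''. By~\eqref{eq:psi},
\begin{equation}\label{eq:psiprime}
\psi'(r)=\xi\kappa\int_Q g_1g_2\,e^{-2\kappa\gamma g_1-\xi\kappa rg_2}\dd x,
\qquad c\le-\psi''(r)\le C\quad\text{on }[0,L].
\end{equation}

\begin{proposition}[Bounded ranges]\label{prop:bounded}
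Let $n$ be large, and let $\R,\R'\in[0,L]^n$ be admissible.
\begin{enumerate}[label=$\mathrm{(\alph*)}$]
\item If $r_i'\ge r_i$ for all $i$, then $\mu(\R')-\mu(\R)\ge(1-o(1))\big(\Psi(\R')-\Psi(\R)\big)$.
\item If $\R\succeq\R'$, then
\[
(1-o(1))\big(\Psi(\R')-\Psi(\R)\big)+c\,\Delta_\partial\ \le\ \mu(\R')-\mu(\R)\ \le\ C(\Delta_2+\Delta_\partial).
\]
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $c_1\triangleq\frac12\xi\kappa\eta^{-1}e^{-(2+\xi)\kappa\gamma\eta}$, so that $\psi'\ge2c_1$ on $[0,\gamma]$. Take $L\triangleq\gamma+1/c_1$. For admissible $\R\succeq\R'$, \eqref{eq:psiprime} gives $\Psi(\R')-\Psi(\R)\ge c\Delta_2$. So Proposition~\ref{prop:bounded}(b) proves part (ii). Together with~\eqref{eq:theta}, it also proves part (i) when $\R\in[0,L]^n$.

Now sort both vectors in nonincreasing order, and suppose that exactly $J\ge1$ entries of $\R$ exceed $L$. Form $\R^0$ from $\R$ by replacing $r_i$ with $r_i'$ for $i\le J$. Changing the range of one node changes $M$ by at most one, so $\mu(\R^0)\ge\mu(\R)-J$. The budget released is
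\[
X\triangleq\sum_{i\le J}(r_i-r_i')>J(L-\gamma)=J/c_1 .
\]
Go through the indices $i>J$ in order, and raise each entry with $r_i<r_i'$ to $r_i'$. Stop, possibly partway through an entry, once a total of $X$ has been added. This must happen, because $\|\R^0\|_1=\|\R'\|_1-X$. Call the result $\widetilde\R$, and let $i_*$ be the last index raised.

The vector $\widetilde\R$ is admissible and has the same sum as $\R'$. Its first $\ell$ entries sum to at least $r_1'+\dots+r_\ell'$. For $\ell<i_*$ this holds term by term, and for $\ell\ge i_*$ it holds because their sum is $r_1+\dots+r_\ell$. Hence $\widetilde\R\succeq\R'$. All the increases took place within $[0,\gamma]$. Parts (b) and (a) of Proposition~\ref{prop:bounded} therefore give
\[
\mu(\R')\ \ge\ \mu(\widetilde\R)\ \ge\ \mu(\R^0)+c_1X\ >\ \mu(\R).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:bounded}}

We use two estimates. The first says that $\mu$ is strongly concave in each single range. The second says that its mixed differences are small.

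\begin{proposition}[Strong concavity]\label{prop:concave}
Let $n$ be large, and let $\R\in[0,L]^{n-1}$ be admissible. There is a bounded function $F$ with $\mu(\R\oplus r)-\mu(\R)=\int_0^rF(t)\dd t$ for $r\in[0,L]$. It satisfies $F\ge(1-o(1))\psi'$ on $(0,L]$, and for $0<a<b\le L$,
\begin{equation}\label{eq:concave}
(1-o(1))\big(\psi'(a)-\psi'(b)\big)+c(\rho_b-\rho_a)\ \le\ F(a)-F(b)\ \le\ C\big(b-a+\rho_b-\rho_a\big).
\end{equation}
\end{proposition}

\begin{proposition}[Weak interference]\label{prop:mixed}
Let $n$ be large, let $\R\in[0,L]^{n-2}$, and put $\Phi(a,b)\triangleq\mu(\R\oplus a\oplus b)$. For $a\le a'$ and $b\le b'$ in $[0,L]$,
\[
\big|\Phi(a',b')-\Phi(a,b')-\Phi(a',b)+\Phi(a,b)\big|\ \le\ C\,\frac{\log n}{n^{1/4}}\,(a'-a)(b'-b).
\]
\end{proposition}

Part (a) of Proposition~\ref{prop:bounded} follows from $F\ge(1-o(1))\psi'$, by raising one entry at a time.

For part (b), recall the Hardy--Littlewood--P\'olya lemma~\cite[Lemma~2.B.1]{MOA}. If $\R\succeq\R'$, then $\R'$ is obtained from $\R$, up to a permutation, by finitely many \emph{transfers}
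\[
(a,b)\mapsto(a+\tau,b-\tau),\qquad 0<\tau\le(b-a)/2 .
\]
Transfers preserve admissibility, and every term in (b) is additive along a sequence of transfers. So it suffices to treat a single one.

Define $\Phi$ from the other $n-2$ ranges. Since $\Phi$ is symmetric,
\begin{align*}
\Phi(a+\tau,b-\tau)-\Phi(a,b)
={}&\big[\Phi(a+\tau,a)-\Phi(a,a)-\Phi(b,a)+\Phi(b-\tau,a)\big]\\
&+\big[\Phi(a+\tau,b-\tau)-\Phi(a,b-\tau)-\Phi(a+\tau,a)+\Phi(a,a)\big].
\end{align*}
In the first bracket only the first argument varies. It equals $\int_0^\tau[F(a+u)-F(b-u)]\dd u$, where $F$ is given by Proposition~\ref{prop:concave} for the other $n-2$ ranges together with $a$. For this transfer,
\begin{gather*}
\int_0^\tau\big[\psi'(a+u)-\psi'(b-u)\big]\dd u=\Psi(\R')-\Psi(\R),\\
\int_0^\tau(b-a-2u)\dd u=\tau(b-a-\tau)=\frac{\Delta_2}{2},\qquad
\int_0^\tau(\rho_{b-u}-\rho_{a+u})\dd u=\frac{k}{k+1}\Delta_\partial .
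\end{gather*}
By~\eqref{eq:concave}, the first bracket therefore obeys the two bounds in (b).

The second bracket is a mixed difference over $[a,a+\tau]\times[a,b-\tau]$, a rectangle of area $\Delta_2/2$. By Proposition~\ref{prop:mixed} it is $o(1)\Delta_2$. By~\eqref{eq:psiprime} this is $o(1)(\Psi(\R')-\Psi(\R))$, so it is absorbed in both bounds. \qed

\medskip
Both propositions rest on a deterministic lemma. For a bipartite graph $G$, let $Z(G)$ be the set of demand nodes missed by at least one maximum matching. For $j,j'\in Z(G)$, write $j\sim j'$ if $j=j'$ or if no maximum matching misses both.

\begin{lemma}[Classes]\label{lem:classes}
The relation $\sim$ is an equivalence relation on $Z(G)$. Moreover:
\begin{enumerate}[label=$\mathrm{(\alph*)}$]
\item If a supply node $y$ with neighborhood $Y$ is added, then $M(G+y)=M(G)+\ind\{Y\cap Z(G)\ne\emptyset\}$.
\item The set $Z(G+y)$ is either $Z(G)$, or $Z(G)$ with one class removed.
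\item For distinct demand nodes $j,j'$,
\[
\ind\{j\sim j'\}=M(G-j)+M(G-j')-M(G)-M(G-j-j').
\]
\end{enumerate}
\end{lemma}

\subsection{Proof of Proposition~\ref{prop:concave}}

\paragraph{A formula for the marginal value of range.}
Let $G$ be the graph with ranges $\R$, and let $Z=Z(G)$. By Lemma~\ref{lem:classes}(a),
\[
\mu(\R\oplus r)-\mu(\R)=\E\,\nu_1\{s:\dist(s,Z)\le\rho_r\}.
\]
For a point $x$ and a unit vector $\omega$, let $A_t=A_t(x,\omega)$ be the \emph{open} ball with center $x+\rho_t\omega$ and radius $\rho_t$. These balls have $x$ on their boundary, increase with $t$, and have volume $\kappa t/n$. A point $x\in Z$ is a nearest point of $Z$ to $x+\rho_t\omega$ exactly when $Z\cap A_t=\emptyset$.

When $Z\neq\emptyset$, almost every $s$ has a unique nearest point in $Z$. Use polar coordinates $s=x+\rho_t\omega$ around that point. The volume element is $(\kappa/n)\dd t\,\sigma(\mathrm d\omega)$. Since the demand nodes are exchangeable, we obtain the integral representation with
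\begin{equation}\label{eq:F}
F(t)\triangleq\xi\kappa\iint g_2(x)\,g_1(x+\rho_t\omega)\,\pi_t(x,\omega)\dd x\,\sigma(\mathrm d\omega),
\qquad
\pi_t(x,\omega)\triangleq\Prob_x\big(1\in Z,\ Z\cap A_t=\emptyset\big).
\end{equation}
Here $\Prob_x$ is the law with demand node $1$ placed at $x$.

\paragraph{Estimates on $\pi_t$.}
Let $x,x'\in Q$ with $\|x-x'\|_2\le2\rho_L$. The probability that both are uncovered is at least
\begin{equation}\label{eq:uncovered}
\prod_i\Big(1-\frac{2\kappa r_i}{n}\big(g_1(x)+3\eta\rho_L\big)\Big)\ \ge\ (1-o(1))\,e^{-2\kappa\gamma g_1(x)} .
\end{equation}
An uncovered demand node is isolated, so it belongs to $Z$. Put $v(t)\triangleq\nu_2(A_t)$, which is at most $(g_2(x)+2\eta\rho_L)\kappa t/n$. Requiring that $x$ be uncovered and that $A_t$ contain no demand gives, for all $x\in Q$ and all $\omega$,
\begin{equation}\label{eq:pi}
\pi_t\ \ge\ (1-o(1))\,e^{-2\kappa\gamma g_1(x)-\xi\kappa tg_2(x)}\ \ge\ c .
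\end{equation}
Call $x\in Q$ \emph{interior} if its distance from $\partial Q$ is at least $2\rho_L$. The other points of $Q$ have total volume $o(1)$. At interior points $g_1(x+\rho_t\omega)=(1+o(1))g_1(x)$. Comparing~\eqref{eq:F} and~\eqref{eq:pi} with~\eqref{eq:psiprime} now gives $F\ge(1-o(1))\psi'$.

Because the balls are nested, $\pi_a-\pi_b$ is the probability that $1\in Z$ and that $Z$ meets $A_b$ but not $A_a$. This requires a demand node in $A_b\setminus A_a$, so
\begin{equation}\label{eq:piupper}
0\le\pi_a-\pi_b\le m\big(v(b)-v(a)\big)\le C(b-a).
\end{equation}
Conversely, the event occurs if $A_a$ contains no demand, $A_b$ contains some, and both $x$ and the lowest-indexed demand node in $A_b$ are uncovered. Supply and demand are independent, so we may condition on the demand and apply~\eqref{eq:uncovered}. For interior $x$, the function $v$ is Lipschitz with $v'=(1+o(1))\kappa g_2(x)/n$ almost everywhere. Hence, for such $x$,
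\begin{align}
\pi_a-\pi_b&\ \ge\ (1-o(1))\,e^{-2\kappa\gamma g_1(x)}\int_a^b(m-1)\big(1-v(t)\big)^{m-2}v'(t)\dd t\notag\\
&\ \ge\ (1-o(1))\,e^{-2\kappa\gamma g_1(x)}\big(e^{-\xi\kappa ag_2(x)}-e^{-\xi\kappa bg_2(x)}\big).\label{eq:pilower}
\end{align}

\paragraph{Decomposition.}
Write $F(a)-F(b)=\termI+\termII$, where
\begin{align*}
\termI&\triangleq\xi\kappa\iint g_2(x)\,g_1(x+\rho_b\omega)\,(\pi_a-\pi_b)\dd x\,\sigma(\mathrm d\omega),\\
\termII&\triangleq\xi\kappa\iint g_2(x)\big[g_1(x+\rho_a\omega)-g_1(x+\rho_b\omega)\big]\pi_a\dd x\,\sigma(\mathrm d\omega).
\end{align*}
The last expression in~\eqref{eq:pilower} lies between $c(b-a)$ and $C(b-a)$ throughout $Q$. Discarding the non-interior points thus costs only a factor $1-o(1)$, and~\eqref{eq:piupper} and~\eqref{eq:pilower} give
\begin{equation}\label{eq:termI}
(1-o(1))\big(\psi'(a)-\psi'(b)\big)\le\termI\le C(b-a).
\end{equation}

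The term $\termII$ has order $\rho_b-\rho_a$. When $k\ge2$ and the ranges are tiny, this is much larger than $b-a$, so its sign matters. The next lemma shows that the boundary of the cube makes the sign favorable.

\begin{lemma}[Boundary term]\label{lem:boundary}
We have $|\termII|\le C(\rho_b-\rho_a)$. Moreover, there is a constant $b_0>0$ such that $\termII\ge c(\rho_b-\rho_a)$ whenever $b\le b_0$.
\end{lemma}

With~\eqref{eq:termI}, this gives the upper bound in~\eqref{eq:concave}, and also the lower bound when $b\le b_0$. If $b>b_0$, then
\[
\rho_b-\rho_a=\rho_b\big(1-(a/b)^{1/k}\big)\le\rho_b(1-a/b)\le Cn^{-1/k}(b-a).
\]
In this case both $|\termII|$ and $c(\rho_b-\rho_a)$ are $o(1)(\psi'(a)-\psi'(b))$, and the lower bound follows from~\eqref{eq:termI}. \qed

\subsection{Proof of Proposition~\ref{prop:mixed}}

Let $G$ be the graph with the $n-2$ ranges $\R$. Let $K$ be the size of its largest class, with $K=0$ if $Z(G)$ is empty. The main step is to show that $K$ is sublinear.

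\begin{lemma}[No giant class]\label{lem:nogiant}
$\E K^2\le Cn^{3/2}$.
\end{lemma}

\begin{proof}
We have $K^2\le m+\#\{(j,j'):j\ne j',\ j\sim j'\}$. It therefore suffices to show that $\Prob(1\sim2)\le Cn^{-1/2}$.

Condition on the vector $\mathsf S$ of supply locations, and let $q$ be the $\nu_2$-measure of the covered region. An uncovered demand node is missed by every maximum matching. It is thus equivalent to no other node, and deleting it leaves the other classes unchanged. In particular $\Prob(1\sim2\mid\mathsf S)=0$ if $q=0$.

Suppose $q>0$. Keep the same supply, and take $\ell$ independent demand nodes with law $\nu_2$ conditioned on the covered region. Let $u_\ell$ be the expected matching size in this graph, and let $p_\ell$ be the probability that $1\sim2$ in it. By Lemma~\ref{lem:classes}(c), $p_\ell=2u_{\ell-1}-u_\ell-u_{\ell-2}$. Hence
\[
\sum_{\ell=2}^mp_\ell=(u_1-u_0)-(u_m-u_{m-1})\le1 .
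\]
The number of covered nodes among $3,\dots,m$ is $\mathrm{Bin}(m-2,q)$. Every atom of this law has mass at most $C(mq(1-q))^{-1/2}$. So, for $q<1$,
\begin{equation}\label{eq:smoothing}
\Prob(1\sim2\mid\mathsf S)=q^2\sum_{\ell=2}^mp_\ell\,\Prob\big(\mathrm{Bin}(m-2,q)=\ell-2\big)\le\frac{C}{\sqrt{m(1-q)}} .
\end{equation}

It remains to keep $q$ away from $1$. We have $\E(1-q)\ge(1-\eta\kappa L/n)^n\ge c_0$ for a constant $c_0>0$. Moving one supply node changes $q$ by at most $\eta\kappa L/n$, so the Efron--Stein inequality gives $\operatorname{Var}(q)\le C/n$. By Chebyshev's inequality, $\Prob(1-q<c_0/2)\le C/n$. Averaging~\eqref{eq:smoothing} completes the proof.
\end{proof}

Let $N$ be the maximum, over $j$, of the number of demand nodes in $B(d_j,2\rho_L)$. Each of these $m$ counts is stochastically dominated by $1+\mathrm{Bin}(m,C/n)$. Hence $\E e^N\le Cn$, and so $\E N^2\le C\log^2n$.

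For a set $Y$ of demand nodes, put
\[
W(Y)\triangleq\nu_1\{s:\rho_a<\dist(s,Y)\le\rho_{a'}\}.
\]
Let $y_b$ and $y_{b'}$ be supply nodes with ranges $b$ and $b'$, placed at one common location that has law $\nu_1$ and is independent of all others. By Lemma~\ref{lem:classes}(a), the mixed difference in the proposition equals
\begin{equation}\label{eq:mixed}
\E\big[W(Z(G+y_{b'}))-W(Z(G+y_b))\big].
\end{equation}

\paragraph{Removing a class changes $W$ little.}
Let $Z=Z(G)$, and let $H$ be a class. Suppose that $s$ is counted in exactly one of $W(Z)$ and $W(Z\setminus H)$. Then its nearest point of $Z$ lies in $H$, at distance at most $\rho_L$. Also, some demand node $j$ satisfies $\rho_a<\|s-d_j\|_2\le\rho_{a'}$. This node is within $2\rho_L$ of $H$, so there are at most $KN$ choices for it. Each choice confines $s$ to a shell of volume $\kappa(a'-a)/n$. Therefore
\[
|W(Z)-W(Z\setminus H)|\le\eta\kappa\,KN\,(a'-a)/n .
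\]
By Lemma~\ref{lem:classes}(b), the difference inside~\eqref{eq:mixed} is at most twice this bound in absolute value.

\paragraph{The two graphs usually agree.}
The difference inside~\eqref{eq:mixed} vanishes unless $y_b$ and $y_{b'}$ have different neighborhoods. Given all the other locations, this has probability at most $m\eta\kappa(b'-b)/n$. So~\eqref{eq:mixed} has absolute value at most $C(a'-a)(b'-b)\,\E[KN]/n$. Finally, $\E[KN]\le Cn^{3/4}\log n$ by Cauchy--Schwarz and Lemma~\ref{lem:nogiant}. \qed

\section{Analysis for arbitrary densities}\label{sec:general}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Fix $L\ge\gamma$, and let $\R\wedge L$ denote the entrywise minimum. At most $\gamma n/L$ entries of $\R$ exceed $L$. So $\mu$ and $\Psi$ each change by at most $\gamma n/L$ when $\R$ is replaced by $\R\wedge L$, and the same holds for $\R'$. Since $L$ can be taken arbitrarily large, it suffices to prove the stated bounds for $\R\wedge L$ and $\R'\wedge L$, for each fixed $L$.

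\medskip\noindent\emph{Part} (i).
Suppose we change each density by at most $\delta$ in $L^1$. By coupling the locations, $\mu$ changes by at most $(n+m)\delta$. The map $(u,v)\mapsto ue^{-2\kappa\gamma u}(1-e^{-\xi\kappa rv})$ is Lipschitz on $[0,\infty)^2$, uniformly in $r\le L$. So on $[0,L]^n$, the function $\Psi$ changes by at most $C\delta n$, with $C$ independent of the densities. Every density is an $L^1$ limit of regular ones. We may therefore assume that $g_1$ and $g_2$ are regular.

For nonnegative vectors with equal sums, $\R\succeq\R'$ is equivalent to $\|\R'\wedge t\|_1\ge\|\R\wedge t\|_1$ for all $t\ge0$; see~\cite[Chapter~4.B]{MOA}. We can thus choose $L'\in[0,L]$ with $\|\R'\wedge L'\|_1=\|\R\wedge L\|_1$. The same criterion shows that $\R\wedge L\succeq\R'\wedge L'$: it is inherited for $t\le L'$, and it follows from the equality of sums for $t>L'$.

Apply Proposition~\ref{prop:bounded}(b) to pass from $\R\wedge L$ to $\R'\wedge L'$. Then apply Proposition~\ref{prop:bounded}(a) to pass from $\R'\wedge L'$ to $\R'\wedge L$. Adding the two bounds and using $0\le\Psi\le n$, we get
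\[
\mu(\R'\wedge L)-\mu(\R\wedge L)\ge\Psi(\R'\wedge L)-\Psi(\R\wedge L)-o(n).
\]

\noindent\emph{Part} (ii).
A matched supply node has a neighbor, so
\[
\frac{\mu(\R\wedge L)}{n}\le\int g_1(s)\min\big\{1,\ m\,\nu_2(B(s,\rho_L))\big\}\dd s .
\]
By Lebesgue's differentiation theorem and dominated convergence, the right side tends to $\int g_1\min\{1,\xi\kappa Lg_2\}$. This is zero when $\int g_1g_2=0$.
\end{proof}

\section{Analysis for the counterexamples}\label{sec:limits}

We prove the three parts of Theorem~\ref{thm:limits} in turn. In this section $n$ and $m$ are fixed, and the constants in $O(\cdot)$ may depend on them.

\subsection{Unbounded ranges in every dimension}

Let $g_1\equiv1$, and let $g_2$ be a regular density equal to a small constant $\beta>0$ near every corner of $Q$. Put $r(t)\triangleq n(k^{k/2}-t)$, so that $\rho_{r(t)}=\sqrt k-\Theta(t)$. For small $\varepsilon>0$ and much smaller $t>0$, take
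\[
\R=(r(0),r(2t),\varepsilon,\dots,\varepsilon)\ \succeq\ \R'=(r(t),r(t),\varepsilon,\dots,\varepsilon).
\]
Below, $c_k$ and $C_k$ are positive constants depending only on $k$. Two points of $Q$ at distance more than $\rho_{r(2t)}$ lie within $C_kt$ of opposite corners. Two points within $c_kt$ of opposite corners are at distance more than $\rho_{r(t)}$.

Let $G$ be the graph on the $n-2$ \emph{small} supply nodes, those of range $\varepsilon$, and all $n$ demand nodes. Define the loss $\lambda(\cdot)\triangleq\E M(G)+2-\mu(\cdot)$. Let $P_2$ be the probability that the small nodes can all be matched into $n-2$ given demand nodes. Let $P_1$ be the probability that they can all be matched into $n-1$ given demand nodes and that none of them is within $2\rho_\varepsilon$ of the origin.

\paragraph{The loss under $\R$.}
Node $1$ reaches every demand node, so it always adds one to the matching. By Lemma~\ref{lem:classes}(a), $\lambda(\R)$ is the probability that node $2$ has no neighbor in $Z(G)$. Since $|Z(G)|\ge2$, this forces $s_2$ to be within $C_kt$ of a corner, and all of $Z(G)$ to be within $C_kt$ of the opposite corner. If exactly two demand nodes lie there, the other $n-2$ are perfectly matched in $G$. Hence
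\[
\lambda(\R)\le C_k\binom n2\beta^2P_2\,t^{3k}+O(t^{4k}).
\]

\paragraph{The loss under $\R'$.}
Let $E_j$ be the event that $s_1,s_2$ are within $c_kt$ of $(1,\dots,1)$, that $d_j$ is within $c_kt$ of the origin, and that the event defining $P_1$ holds for the other $n-1$ demand nodes. On $E_j$ we have $M(G)=n-2$, while $j$ is isolated in the full graph. So the two large nodes add at most one to the matching. Two different events $E_j$ intersect with probability $O(t^{4k})$. Hence
\[
\lambda(\R')\ge c_k\,n\beta P_1\,t^{3k}-O(t^{4k}).
\]

\paragraph{Comparison.}
Let $v=\Theta(\varepsilon)$ be the probability of an edge between a given small node and a given demand node. A union bound gives $0<P_2\le(n-2)!\,v^{n-2}$.

There are $(n-1)!$ matchings of the small nodes into $n-1$ demand nodes, and each is present with probability $v^{n-2}$. Two distinct ones are both present with probability $O(\varepsilon^{n-1})$, since their union contains a forest with $n-1$ edges. The probability that a given one is present and some small node is within $2\rho_\varepsilon$ of the origin is also $O(\varepsilon^{n-1})$. By the Bonferroni inequality,
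\[
P_1\ge(n-1)!\,v^{n-2}-O(\varepsilon^{n-1}).
\]
So $nP_1\ge\binom n2P_2$ for small $\varepsilon$. Choose $\beta<c_k/C_k$, then $\varepsilon\le1$ small, and then $t$ small. We get $\lambda(\R')>\lambda(\R)$, which proves (i). \qed

\subsection{Unbounded ranges for uniform locations}

Let $k=1$. Give three nodes the radii $1-t\delta_i$, where $(\delta_1,\delta_2,\delta_3)=(1-z,1+z,1)$ and $t,z\ge0$ are small. Give all other nodes range zero. The allocation with $z>0$ majorizes the one with $z=0$.

Node $i\le3$ reaches all of $[0,1]$ unless it lies at distance $s<t\delta_i$ from an endpoint. In that case it misses an interval of length $t\delta_i-s$ at the other endpoint. By the deficiency form of Hall's theorem, $3-M$ is the maximum of $|S|-|N(S)|$ over $S\subseteq\{1,2,3\}$, where $N(S)$ is the neighborhood of $S$.

For nonempty $S$, the event $E_S=\{|N(S)|<|S|\}$ says that at least $w=m-|S|+1$ demand nodes are missed by every node of $S$. Let $\ell_S$ be the length of the interval that they all miss. For $u\ge0$ we have $\Prob(\ell_S>u)=2\prod_{i\in S}(t\delta_i-u)_+$. Also $\Prob(E_S)=\binom mw\E\ell_S^w+O(t^{m+2})$.

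Two distinct events $E_S$, or a deficiency of at least two, force at least $m+2$ points to lie within $O(t)$ of the endpoints. This has probability $O(t^{m+2})$. Summing over $S$ gives
\[
3-\mu=2m\,t^{m+1}\Lambda(z)+O(t^{m+2}),\qquad
\Lambda(z)\triangleq\sum_{S\ne\emptyset}\binom{m-1}{|S|-1}\int_0^\infty u^{m-|S|}\prod_{i\in S}(\delta_i-u)_+\dd u .
\]
Up to $O(z^3)$, the sets of sizes one, two and three contribute to $\Lambda(z)-\Lambda(0)$ the amounts
\[
z^2,\qquad -z^2(m-1)\int_0^1u^{m-2}\dd u=-z^2,\qquad -z^2\binom{m-1}2\int_0^1u^{m-3}(1-u)\dd u=-\frac{z^2}2 .
\]
Hence $\Lambda(z)<\Lambda(0)$ for small $z>0$. Fixing such a $z$ and taking $t$ small proves (ii). \qed

\subsection{Densities with a jump}

Let $k\ge2$, $\beta=1/(k+2)$ and $\alpha=2-\beta$. Let $(g_1,g_2)$ equal $(\alpha,\beta)$ where $x_1<1/2$, and $(\beta,\alpha)$ on the rest of $Q$. For small $h\in\mathbb R^k$,
\[
\int g_1(x)g_2(x+h)\dd x=\big[\alpha\beta(1-2|h_1|)+\alpha^2(h_1)_++\beta^2(-h_1)_+\big]\prod_{i\ge2}(1-|h_i|).
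\]
Integrating over $B(0,\rho_a)$ shows that the edge probability at range $a$ is
\[
q(a)=\frac{\alpha\beta\kappa a}{n}+\Big[\frac{\alpha^2+\beta^2}{2}-(k+1)\alpha\beta\Big]\int_{B(0,\rho_a)}|h_1|\dd h+O(a^{1+2/k}).
\]
The bracket is positive, because $\alpha>2(k+1)\beta$. The integral is a positive multiple of $a^{1+1/k}$. So $q(2a)-2q(a)$ is positive and of order $a^{1+1/k}$ as $a\to0$.

Take $\R=(2a,0,\dots,0)$ and $\R'=(a,a,0,\dots,0)$. Then $\mu(\R)=mq(2a)-O(a^2)$, while $\mu(\R')\le2mq(a)$. Since $1+1/k<2$, we get $\mu(\R)>\mu(\R')$ for small $a$. This proves (iii). \qed

\section{Conclusion}\label{sec:conclusion}

In a large market with regular densities and bounded ranges, every equalizing transfer strictly increases the expected matching size. For a bounded average range, the uniform allocation beats every other allocation with its budget. To first order in $n$, overlap of the two densities is all that is needed.

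Three questions remain open. First, we do not know whether the bound on $\R'$ can be replaced by a bound on the budget for \emph{uniform} locations in dimension $k\ge2$. Second, the counterexamples in Theorem~\ref{thm:limits}(i) and (ii) use ranges of order $n$, and we have not determined how fast the bound on $\R'$ may grow with $n$. Third, Theorem~\ref{thm:general} does not cover location laws with singular parts.

\appendix

\section{Supplementary proofs for the exact uniformity principle}\label{app}

\subsection{Proof of Lemma~\ref{lem:classes}}

The sets of demand nodes covered by maximum matchings are the bases of a matroid, the transversal matroid of $G$~\cite{EF}. The sets missed by maximum matchings are therefore the bases of its dual. In the dual, $Z=Z(G)$ is the set of non-loops, and $\sim$ is the relation of being equal or parallel. This is an equivalence relation in any matroid.

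Let $[j]$ be the class of $j$, with $[j]=\emptyset$ if $j\notin Z$. Deleting $j$ from $G$ contracts it in the dual. A contraction turns exactly the elements parallel to $j$ into new loops. Thus
\begin{equation}\label{eq:delete}
M(G-j)=M(G)-\ind\{j\notin Z\},\qquad Z(G-j)=Z\setminus[j].
\end{equation}

\noindent(a) The node $y$ increases the matching size exactly when $M(G-j)=M(G)$ for some $j\in Y$. By~\eqref{eq:delete}, this means that $Y$ meets $Z$.

\medskip\noindent(b) Applying (a) to $G$ and to $G-j$, and using~\eqref{eq:delete}, we get
\[
M(G+y)-M(G+y-j)=\ind\{j\notin Z\}+\ind\{\emptyset\ne Y\cap Z\subseteq[j]\}.
\]
The left side vanishes exactly when $j\in Z(G+y)$. So $Z(G+y)=Z$, unless $Y\cap Z$ is a nonempty subset of one class. In that case, that class is removed.

\medskip\noindent(c) By~\eqref{eq:delete}, the right side equals $\ind\{j'\notin Z\setminus[j]\}-\ind\{j'\notin Z\}$, which is $\ind\{j'\in[j]\}$. \qed

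\subsection{Proof of Lemma~\ref{lem:boundary}}

Put $h\triangleq\rho_b-\rho_a$. For each $\omega$, define
\[
Q_\omega^{\rm in}\triangleq\{x\in Q:x+\rho_b\omega\in Q\},\qquad
Q_\omega^{\rm out}\triangleq\{x\in Q:x+\rho_a\omega\in Q,\ x+\rho_b\omega\notin Q\}.
\]
Since $Q$ is convex, the integrand of $\termII$ vanishes outside these two sets. Split $\termII=\termII_{\rm in}+\termII_{\rm out}$ accordingly.

\paragraph{Segments that leave the cube.}
On $Q_\omega^{\rm out}$ the integrand lies in $[c,C]$, by~\eqref{eq:pi}. The volume of this set is
\[
\prod_i(1-\rho_a|\omega_i|)-\prod_i(1-\rho_b|\omega_i|),
\]
which lies between $2^{1-k}h$ and $\sqrt k\,h$ once $\rho_L\le1/2$. Hence
\begin{equation}\label{eq:out}
ch\le\termII_{\rm out}\le Ch .
\end{equation}

\paragraph{Segments that stay inside.}
On $Q_\omega^{\rm in}$ we have $|g_1(x+\rho_a\omega)-g_1(x+\rho_b\omega)|\le\eta h$. With~\eqref{eq:out}, this proves $|\termII|\le Ch$. For the second claim it suffices to show that
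\begin{equation}\label{eq:in}
|\termII_{\rm in}|\le C(b+b^{1/k})\,h ,
\end{equation}
since the right side is at most half the lower bound in~\eqref{eq:out} when $b$ is below a suitable constant $b_0$.

Let $p(x)\triangleq\Prob_x(1\in Z)$. Then $0\le p(x)-\pi_a(x,\omega)\le m\nu_2(A_a)\le Cb$. So replacing $\pi_a$ by $p$ changes $\termII_{\rm in}$ by at most $Cbh$.

Moving demand node $1$ from $x$ to $x'$ leaves the graph unchanged, unless some $s_i$ lies in the symmetric difference of $B(x,\rho_{r_i})$ and $B(x',\rho_{r_i})$. This has probability at most
\[
Cn\rho_L^{k-1}\|x-x'\|_2\le Cn^{1/k}\|x-x'\|_2 .
\]
Hence $f\triangleq g_2p$ is bounded and $Cn^{1/k}$-Lipschitz on $Q$.

The gradient $\nabla g_1$ exists almost everywhere in $Q$, and its norm is at most $\eta$. Write the difference of the two values of $g_1$ as an integral along the segment, and substitute $y=x+u\omega$. After the replacement of $\pi_a$ by $p$, the term $\termII_{\rm in}$ becomes
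\[
-\xi\kappa\int_{\rho_a}^{\rho_b}\int_Q\nabla g_1(y)\cdot\bigg(\int\omega\,f(y-u\omega)\,\ind\{y-u\omega\in Q_\omega^{\rm in}\}\,\sigma(\mathrm d\omega)\bigg)\dd y\dd u .
\]
If $y$ is at distance at least $\rho_b$ from $\partial Q$, the indicator equals one for every $\omega$. Since $\int\omega\,\sigma(\mathrm d\omega)=0$, we may then subtract $f(y)$ from $f(y-u\omega)$. The inner integral thus has norm at most $Cn^{1/k}\rho_b=Cb^{1/k}$. The remaining points $y$ have volume at most $2k\rho_b\le2kb^{1/k}$, and the inner integral is bounded there. This proves~\eqref{eq:in}. \qed

\end{document}
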